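# Finiteness and semisimplicity of the partial Hopf algebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Batista and Vercruysse showed that the partial representations of a Hopf algebra $H$ are the representations of a Hopf algebroid $H_{par}$. They later conjectured that $H_{par}$ is finite-dimensional and semisimple whenever $H$ is semisimple. We prove finite-dimensionality over every field, also for finite-dimensional cosemisimple $H$. We prove semisimplicity in characteristic zero and show that it fails in every positive characteristic. For any finite-dimensional $H$ over an algebraically closed field, we parametrize the simple partial modules and give a sharp bound on their dimension.

## 1. Introduction

Let $H$ be a Hopf algebra over a field $k$. A *partial representation* is a linear map $\pi$ from $H$ to an algebra such that $\pi(1)=1$ and

$$
\begin{aligned}
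\pi(g)\pi(h_1)\pi(Sh_2)&=\pi(gh_1)\pi(Sh_2),&
\pi(h_1)\pi(Sh_2)\pi(g)&=\pi(h_1)\pi(S(h_2)g),\\
\pi(g)\pi(Sh_1)\pi(h_2)&=\pi(gS(h_1))\pi(h_2),&
\pi(Sh_1)\pi(h_2)\pi(g)&=\pi(Sh_1)\pi(h_2g).
\end{aligned}
$$

Let $h\mapsto[h]\in H_{par}$ be the universal partial representation. A *partial module* is an $H_{par}$-module. Let $A_{par}$ be the subalgebra generated by the elements $u_h=[h_1][Sh_2]$.

### Previous results

The main theorem of [ABV1] says that, when $S$ is bijective, $H_{par}$ is a Hopf algebroid over $A_{par}$ and a partial smash product of $A_{par}$ with $H$. It does not control the size or the structure of either algebra.

For a finite group algebra, $H_{par}$ is the algebra of a finite groupoid [DEP]. For connected $H$ it equals $H$ [FHN]; see [NAB] for pointed $H$. For Sweedler's four-dimensional algebra it is infinite-dimensional [ABV1]. Three conjectures describe the expected general picture.

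1. If $H$ is semisimple, then $H_{par}$ is finite-dimensional and semisimple [ABV2, Conjecture 2.8].
2. If $H$ is finite-dimensional and cosemisimple, then every partial $H$-comodule is a sum of finite-dimensional ones. Equivalently, $(H^*)_{par}$ is finite-dimensional [BHV, Conjecture 1.21].
3. Every finite-dimensional simple partial comodule comes, by a specific construction, from a central idempotent of a coideal subalgebra [BHSV, Conjecture B].

The paper [BHSV] proves the third conjecture for one-dimensional comodules. It verifies the conjectures by computer for partial comodules over the group algebras of $S_3$, $D_8$ and $Q_8$, and it studies the Kac–Paljutkin algebra. The one-dimensional partial actions of eight-dimensional Hopf algebras were recently completed in [CDHM]. To my knowledge, all three conjectures were open in general, even over $\mathbb C$.

### New results

**Theorem A.** *Let $H$ be a finite-dimensional Hopf algebra over any field.*

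1. *If $H$ is semisimple or cosemisimple, then $H_{par}$ is finite-dimensional.*
2. *If $H$ is both, then $H_{par}$ and $A_{par}$ are separable algebras. In particular, in characteristic zero, $H_{par}$ is semisimple if and only if $H$ is.*
3. *For every prime $p$ there is a commutative semisimple Hopf algebra $H$ over $\overline{\mathbb F}_p$ such that $H_{par}$ is not semisimple.*

This settles the first two conjectures in every characteristic.

An $H$-module algebra $R\neq0$ is *$H$-simple* if its only $H$-stable ideals are $0$ and $R$. Let $\mathcal P(H)$ be the set of isomorphism classes of pairs $(R,f)$ such that

- $R$ is a finite-dimensional $H$-simple algebra, and
- $f\in R$ is a nonzero central idempotent such that $H\cdot f$ generates $R$ as a unital algebra.

**Theorem B.** *Let $k$ be algebraically closed and let $H$ be any Hopf algebra of finite dimension $n$.*

1. *Every $(R,f)\in\mathcal P(H)$ satisfies $\dim R\le n$ and $R^H=k$.*
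2. *The simple partial $H$-modules are, without repetition, the spaces $fY$ with action $h\bullet y=fhy$. Here $(R,f)$ runs through $\mathcal P(H)$ and $Y$ through the isomorphism classes of simple $R\#H$-modules.*
3. *If $n>1$, every simple partial module has dimension at most $n-1$. This bound is attained for every group algebra.*
4. *The following are equivalent: $H_{par}$ is finite-dimensional; there are finitely many simple partial modules; $\mathcal P(H)$ is finite.*

**Theorem C.** *Let $k$ be algebraically closed and let $H$ be semisimple and cosemisimple. Then the Hopf algebroid $H_{par}$ comes from a finite-dimensional semisimple weak Hopf algebra, and*

$$
A_{par}\cong\prod_{(R,f)\in\mathcal P(H)}fR,\qquad
H_{par}\cong\prod_{(R,f)\in\mathcal P(H)}f(R\#H)f .
$$

*In characteristic zero,*

$$
\dim H_{par}=\dim H\sum_{(R,f)\in\mathcal P(H)}\frac{(\dim fR)^2}{\dim R}.
$$

Finally, Proposition 8.1 disproves the third conjecture, for the Hopf algebra $\mathbb CA_4$.

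The proofs have three steps. We first realize $H_{par}$ as a corner of $B\#H$, where $B$ is commutative in the category of Yetter–Drinfeld modules. This commutativity forces slow growth, which yields polynomial identities. A rigidity theorem, proved by invariant theory in any characteristic, then gives finiteness.

## 2. Conventions and quoted results

From now on $\dim H=n<\infty$, so $S$ is bijective. The construction of $H_{par}$ and $A_{par}$ commutes with field extension. Semisimplicity and cosemisimplicity of Hopf algebras are preserved by field extension. We therefore assume that **$k$ is algebraically closed**.

Algebras are unital, and *affine* means finitely generated. In $R\#H$ we have $hr=(h_1\cdot r)h_2$. An *$H$-ideal* is an $H$-stable two-sided ideal. We call $R\ne0$ *$H$-prime* if products of nonzero $H$-ideals are nonzero, and *$H$-semiprime* if it has no nonzero nilpotent $H$-ideal.

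Every $H$-module algebra satisfies

$$
(h\cdot x)y=h_1\cdot\big(x\,(Sh_2\cdot y)\big),\qquad
x(h\cdot y)=h_2\cdot\big((S^{-1}h_1\cdot x)\,y\big). \tag{1}
$$

By the first identity, the left annihilator of an $H$-submodule is $H$-stable.

We use the following published results.

**(Q1)** A finite-dimensional $H$-semiprime algebra $R$ is a finite product of $H$-simple algebras. In particular, it is $H$-simple if it is $H$-prime. If $H$ is semisimple, then $R\#H$ is semisimple. See [SVO, Sk].

**(Q2)** If an affine algebra satisfies a polynomial identity (is *PI*), then its simple modules are finite-dimensional [MR, §13.10] and its Jacobson radical is nilpotent [Br].

**(Q3)** Let a reductive group $G$ act on an affine variety $X$, in any characteristic. Then $k[X]^G$ is affine, and $X\to\operatorname{Spec}k[X]^G$ is surjective with exactly one closed orbit in each fibre [MFK]. If $Gx$ is not closed, there is a one-parameter subgroup $\lambda$ such that $\lim_{s\to0}\lambda(s)x$ exists in $X$ and lies outside $Gx$ [Ke].

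**(Q4)** In characteristic zero, $H$ is semisimple if and only if it is cosemisimple [LR]. In any characteristic, if $H$ is both, then $S^2=\mathrm{id}$ [LR, EG]. The integral $t$ with $\varepsilon(t)=1$ then satisfies $t_1\otimes t_2=t_2\otimes t_1$ [Ra, Ch. 10].

## 3. A braided commutative model

Let $E=\{x_h:h\in H\}$ be a copy of the vector space $H$, with its standard left Yetter–Drinfeld (YD) structure

$$
g\cdot x_h=x_{gh},\qquad \delta(x_h)=h_1S(h_3)\otimes x_{h_2}.
$$

Write $\delta(a)=a_{-1}\otimes a_0$. The tensor algebra $T(E)$ is an algebra in the category of YD modules, and the braiding $c(a\otimes b)=a_{-1}\cdot b\otimes a_0$ is a YD morphism. Since $x_1$ is coinvariant, both

$$
(\mathrm{id}-c)(E\otimes E)\qquad\text{and}\qquad H\cdot(x_1\otimes x_1-x_1)
$$

are YD submodules of $T(E)$. Let $B$ be the quotient of $T(E)$ by the ideal they generate, and let $e$ be the image of $x_1$. Then $B$ is an affine YD algebra generated by $H\cdot e$, and $e$ is a coinvariant idempotent.

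**Lemma 3.1.** *For all $a,b\in B$,*

$$
ab=(a_{-1}\cdot b)\,a_0,\qquad ba=a_0\,(S^{-1}a_{-1}\cdot b). \tag{2}
$$

*Consequently:*

1. *All invariants and all coinvariants of $B$ are central. In particular, $e$ is central.*
2. *If $R$ is a quotient of $B$ by an $H$-ideal, then every $H$-stable left or right $R$-submodule of $R^m$ is a subbimodule.*

*Proof.* The first identity holds by definition for $a,b\in H\cdot e$. If it holds for $b$ and $b'$ and all $a\in H\cdot e$, then

$$
abb'=(a_{-2}\cdot b)(a_{-1}\cdot b')a_0=(a_{-1}\cdot(bb'))a_0.
$$

If it holds for $a$ and $a'$ and all $b$, then $aa'b=(a_{-1}a'_{-1}\cdot b)a_0a'_0$. So it holds in general. It implies

$$
a_0(S^{-1}a_{-1}\cdot b)=(a_{-1}S^{-1}(a_{-2})\cdot b)a_0=ba.
$$

Statement 1 follows from (2). Statement 2 follows by applying (2) in each coordinate. ∎

**Lemma 3.2.** *If $f$ is a central idempotent of an $H$-module algebra $R$, there is a unique morphism of $H$-module algebras $B\to R$ sending $e$ to $f$.*

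*Proof.* The algebra map $T(E)\to R$ given by $x_h\mapsto h\cdot f$ is $H$-linear, so it kills $H\cdot(x_1\otimes x_1-x_1)$. By (1) and the centrality of $f$,

$$
(h\cdot f)y=h_1\cdot\big((Sh_2\cdot y)f\big)=(h_1S(h_3)\cdot y)(h_2\cdot f).
$$

Hence the map also kills $(\mathrm{id}-c)(E\otimes E)$. It is unique because $H\cdot e$ generates $B$. ∎

The next proposition is a universal form of the globalization and dilation constructions of [AB, ABV2].

**Proposition 3.3.** *The assignment $[h]\mapsto ehe$ defines an isomorphism $H_{par}\cong e(B\#H)e$. It maps $A_{par}$ onto $eB$.*

*Proof.* In $B\#H$, the element $e$ commutes with $h_1eS(h_2)=h\cdot e$. It also commutes with $S(h_1)eh_2$. Indeed, for $b\in B$ we have $S(h_1)(h_2\cdot b)=bS(h)$, and therefore

$$
S(h_1)eh_2\,b=S(h_1)(h_2\cdot b)\,eh_3=b\,S(h_1)eh_2 .
$$

These two commutation relations give the partial representation axioms for $\pi(h)=ehe$. For example,

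$$
\pi(g)\pi(h_1)\pi(Sh_2)=eg\,e\,(h_1eS(h_2))\,e=eg\,(h_1eS(h_2))\,e=\pi(gh_1)\pi(Sh_2).
$$

We obtain an algebra map $\Phi:H_{par}\to e(B\#H)e$. Since $\Phi(u_h)=e(h\cdot e)$, we have $\Phi(A_{par})=eB$. Since $ebhe=(eb)\pi(h)$, the map $\Phi$ is surjective.

For injectivity we use the following identities from [ABV1, §§3–4]:

$$
u_{h_1}[h_2]=[h],\qquad u_{h_1}u_{h_2}=u_h,\qquad u_{h_1}u_{h_2g}=u_{h_1g}u_{h_2}.
$$

The convolution algebra $\operatorname{Hom}(H,A_{par})$ is an $H$-module algebra under $(g\cdot v)(h)=v(hg)$. The last two identities say that $u:h\mapsto u_h$ is a central idempotent of the subalgebra generated by $H\cdot u$. Apply Lemma 3.2 and then evaluate at $1$. This gives an algebra map $\psi:B\to A_{par}$ with $\psi(h\cdot e)=u_h$.

Define a linear map $\Psi:B\#H\to H_{par}$ by $\Psi(bh)=\psi(b)[h]$. We have $bh\,\pi(g)=b(h_1\cdot e)(h_2g_1\cdot e)h_3g_2$, so

$$
\Psi(bh\,\pi(g))=\psi(b)u_{h_1}[h_2g]=\psi(b)[h_1][Sh_2][h_3][g]=\Psi(bh)[g].
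$$

Since $\Psi(e)=1$, induction on word length gives $\Psi\Phi=\mathrm{id}$. ∎

## 4. Polynomial identities and the proof of Theorem B

**Lemma 4.1.** *Let $R\neq0$ be a quotient algebra of $B$. Any system of $n$ equations $\sum_{i=0}^n a_{ji}r_i=0$, with coefficients $a_{ji}\in R$, has a nonzero solution in $R^{n+1}$.*

*Proof.* Put $B_m=(k1+H\cdot e)^m$. This is a finite-dimensional YD submodule of $B$. Any element generates a subcomodule $C$ of dimension at most $n$, and $H\cdot C$ is a YD submodule. So for fixed $m$ we can write $B_m=X_1+\dots+X_r$, where the $X_i$ are YD submodules of dimension at most $n^2$.

By (2), $X_iX_j=X_jX_i$. Hence

$$
B_{ml}=\sum_{l_1+\dots+l_r=l}X_1^{l_1}\cdots X_r^{l_r},
\qquad\text{so}\qquad
\dim B_{ml}\le(l+1)^r\,n^{2l}. \tag{3}
$$

Here $r$ depends on $m$, but the base $n^2$ of the exponential does not.

Let $R_m$ be the image of $B_m$, and choose $d\geq1$ with all $a_{ji}\in R_d$. Suppose that the system has only the zero solution. Then it defines injections $R_m^{\oplus(n+1)}\to R_{m+d}^{\oplus n}$, so $\dim R_{dl}\ge(1+1/n)^l$ for all $l$. Choose $s$ with $(1+1/n)^s>n^2$. Taking $m=sd$ and $l$ large contradicts (3). ∎

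**Proposition 4.2.** *Every $H$-prime quotient $R$ of the $H$-module algebra $B$ satisfies the Capelli identity*

$$
\operatorname{Cap}(x_0,\dots,x_n;y):=\sum_{\sigma}\operatorname{sgn}(\sigma)\,x_{\sigma(0)}y_1x_{\sigma(1)}\cdots y_nx_{\sigma(n)}=0 .
$$

*Proof.* Fix $x_i,y_j\in R$, and set

$$
N=\Big\{(r_0,\dots,r_n)\in R^{n+1}:\ \sum_i(h\cdot x_i)r_i=0\ \text{ for all }h\in H\Big\}.
$$

By Lemma 4.1, $N\ne0$. It is a right submodule, and it is $H$-stable by the second identity in (1). By Lemma 3.1 it is a subbimodule.

Permuting the $x_i$ changes the Capelli polynomial only by a sign. So we may assume that the projection $I$ of $N$ to coordinate $0$ is nonzero. This $I$ is an $H$-ideal.

Let $(r_i)\in N$ and $a,b\in R$. Then $(br_i)\in N$, so $\sum_i ax_ibr_i=0$. As a function of $x$, the expression $\operatorname{Cap}(x,x_1,\dots,x_n;y)$ is a sum of terms $axb$. Therefore

$$
\sum_{i=0}^n\operatorname{Cap}(x_i,x_1,\dots,x_n;y)\,r_i=0 .
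$$

The terms with $i\ge1$ vanish because the polynomial is alternating. Thus $\operatorname{Cap}(x_0,\dots,x_n;y)$ lies in the left annihilator of $I$. That annihilator is an $H$-ideal, and it is zero because $R$ is $H$-prime. ∎

**Corollary 4.3.** *If $B$ has only finitely many finite-dimensional simple modules, then $\dim B<\infty$.*

*Proof.* We first recall that, in an affine algebra, a proper ideal $I$ of finite codimension is finitely generated as a left ideal. Choose a complement $V\ni1$ to $I$. Let $I_0$ be the left ideal generated by the $I$-components of the products $xv$, where $x$ runs through the algebra generators and $v$ through a basis of $V$. Then $V+I_0$ is a left ideal containing $1$, so $I_0=I$. It follows that a product of two ideals of finite codimension has finite codimension.

Suppose that $\dim B=\infty$. By the preceding paragraph and Zorn's lemma, there is an $H$-ideal $P$ that is maximal among those of infinite codimension. Every nonzero $H$-ideal of $R=B/P$ has finite codimension, so $R$ is $H$-prime.

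By Proposition 4.2, $R$ is PI. By (Q2) and the hypothesis, its Jacobson radical is nilpotent and has finite codimension. Then $0$ has finite codimension in $R$, a contradiction. ∎

**Lemma 4.4.** *Let $K$ be a finite-dimensional Hopf algebra for which $B$ is a $K$-module algebra. Every finite-dimensional simple $B$-module $V$ factors through a finite-dimensional $K$-simple quotient of $B$.*

*Proof.* The largest $K$-ideal contained in $\operatorname{Ann}V$ is $P=\{b:K\cdot b\subseteq\operatorname{Ann}V\}$. It is the kernel of a linear map $B\to\operatorname{Hom}(K,\operatorname{End}V)$, so it has finite codimension. Since $\operatorname{Ann}V$ is prime, $B/P$ is $K$-prime. Now apply (Q1). ∎

**Proof of Theorem B.** By Lemma 3.2, the elements of $\mathcal P(H)$ correspond bijectively to the $H$-ideals $P\not\ni e$ for which $B/P$ is finite-dimensional and $H$-simple. The only proper $H$-ideal containing $e$ is the kernel of the map $B\to k$ with $e\mapsto0$.

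*Part 1.* Let $(R,f)\in\mathcal P(H)$. By Lemma 3.1, every $H$-stable left ideal of $R$ is two-sided. So $R$ is a simple $R\#H$-module. Its endomorphism algebra is $(R^H)^{op}$, so $R^H=k$. Burnside's theorem gives $(\dim R)^2\le\dim(R\#H)=n\dim R$.

*Part 2.* We use Proposition 3.3 and the standard description of the simple modules of a corner algebra. They show that $Y\mapsto eY$ is a bijection from the simple $B\#H$-modules with $eY\ne0$ to the simple partial modules.

Let $Y$ be such a module. Then $P=\operatorname{Ann}_BY$ is an $H$-ideal. For each $H$-ideal $I$, the subspace $IY$ is a submodule, so it is $0$ or $Y$. Hence $R=B/P$ is $H$-prime, and therefore PI.

The algebra $R\#H$ is affine and embeds in $M_n(R)$, so it is PI as well. By (Q2), $\dim Y<\infty$. Thus $R\subseteq\operatorname{End}Y$ is finite-dimensional, and it is $H$-simple by (Q1).

Conversely, let $(R,f)\in\mathcal P(H)$ and let $Y$ be a simple $R\#H$-module. Then $\operatorname{Ann}_RY$ is a proper $H$-ideal, hence zero. So $fY\neq0$, and the pair is recovered from $\operatorname{Ann}_BY$.

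*Part 3.* We have $(\dim Y)^2\le n\dim R\le n^2$. If $f\ne1$, then $fY\ne Y$ because $R$ acts faithfully. If $f=1$, then $R=k$ and $\dim Y\le\sqrt n<n$. This proves the bound.

For $H=kG$, take $R=Y=k^G$ with the translation action, and let $f$ be the characteristic function of $G\setminus\{1\}$. Then $\dim fY=n-1$.

*Part 4.* The first condition implies the second, and the second implies the third by part 2. If $\mathcal P(H)$ is finite, then Lemma 4.4 and Corollary 4.3 give $\dim B<\infty$. Hence $\dim H_{par}<\infty$. ∎

## 5. A rigidity theorem in arbitrary characteristic

**Theorem 5.1.** *Let $K$ be a semisimple Hopf algebra. Up to isomorphism, there are only finitely many finite-dimensional $K$-simple algebras $T$ with $T^K=k$.*

In characteristic zero this is a form of Ocneanu rigidity [ENO]. For algebras that are separable as algebra objects, see [AGP]. Those proofs use the vanishing of deformation cohomology, which can fail in our setting. We show instead that the moduli space is both affine and projective. The use of semi-invariants follows the method of King [Ki].

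*Proof.* Let $t\in K$ be the integral with $\varepsilon(t)=1$. Let $T$ be any finite-dimensional $K$-module algebra with $T^K=k$. Define $\tau:T\to k$ by $t\cdot x=\tau(x)1$, and consider the bilinear form $\tau(xy)$. We need three observations.

(a) *If $T$ is $K$-simple, then $\dim T\le\dim K$ and the form is nondegenerate.* By (Q1), $T\#K$ is semisimple. Its module $T$ has endomorphism algebra $k$, so this module is simple. Burnside's theorem gives the bound. The space $\{y:\tau(Ty)=0\}$ is a proper left ideal, and it is $K$-stable by (1). So it is zero.

(b) *If the form is degenerate, then $T$ has a nonzero nilpotent $K$-ideal.* Otherwise $T$ is a product of $K$-simple algebras by (Q1). There is only one factor because $T^K=k$. This contradicts (a).

(c) *If the form is nondegenerate, then every proper $K$-stable left ideal $L$ is zero.* Indeed, $t\cdot L\subseteq L\cap k1=0$, so $\tau(TL)=0$.

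By (a), only finitely many $K$-modules underlie the algebras in the theorem. Fix one of them and write it as $M=k1\oplus W$ with $W^K=0$. We may assume $W\neq0$.

Let $X\subseteq\operatorname{Hom}_K(W\otimes W,M)$ be the affine variety of maps $\mu$ that extend to an associative product on $M$ with unit $1$. For every such product, $\tau$ is the projection along $W$.

The group $G=\operatorname{Aut}_K(W)$ is a product of general linear groups. It acts on $M$ fixing $1$, and on $X$ by

$$
(g\mu)(x,y)=g\,\mu(g^{-1}x,g^{-1}y).
$$

Let $D(\mu)$ be the determinant of the form $\tau\circ\mu$ in a fixed basis of $M$. Then $D(g\mu)=\det(g)^{-2}D(\mu)$. By (a), it suffices to show that the affine variety $X_D=\{D\ne0\}$ has finitely many orbits.

Define

$$
\Lambda_j=\{F\in k[X]:F(g\mu)=\det(g)^{-2j}F(\mu)\text{ for all }g,\mu\},\qquad
\Lambda=\bigoplus_{j\ge0}\Lambda_j .
$$

Then $D\in\Lambda_1$. Moreover, $\Lambda=k[X\times\mathbb A^1]^G$, where $G$ acts on $\mathbb A^1$ by $\det^2$ and $F\in\Lambda_j$ is viewed as the function $F(\mu)z^j$. So $\Lambda$ is affine.

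*Step 1: $\Lambda_0=k$.* For $g=s^{-1}\mathrm{id}_W$, we have $g\mu\to0$ as $s\to0$. Thus every invariant function on $X$ is constant.

*Step 2: if $D(\mu)=0$, then $F(\mu)=0$ for all $F\in\Lambda_j$ with $j>0$.* By (b), the algebra $(M,\mu)$ has a nonzero nilpotent $K$-ideal $J$. We have $J\subseteq W$, since $t\cdot J\subseteq J\cap k1=0$. Choose $K$-module decompositions

$$
W=W_0\oplus J,\qquad J^i=M_i\oplus J^{i+1}\quad(i\ge1),
$$

and put $M_0=k1\oplus W_0$. Let $g(s)\in G$ act on $M_i$ by $s^i$. Then $\det g(s)=s^w$ with $w>0$.

Since $\mu(M_a,M_b)\subseteq\bigoplus_{i\ge a+b}M_i$, the product $g(s)\mu$ depends polynomially on $s$. So $F(g(s)\mu)=s^{-2jw}F(\mu)$ is a polynomial in $s$. This forces $F(\mu)=0$.

*Step 3: $X_D$ has finitely many closed orbits.* The map $X\times\mathbb A^1\to\operatorname{Spec}\Lambda$ is surjective. By Step 2 and the Nullstellensatz, every homogeneous element of positive degree is nilpotent modulo $D\Lambda$. Together with Step 1, this gives $\dim\Lambda/D\Lambda<\infty$.

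Hence $\Lambda$ is generated as a $k[D]$-module by finitely many homogeneous elements $F_i\in\Lambda_{j_i}$. The algebra $k[X_D]^G=\bigcup_jD^{-j}\Lambda_j$ is then spanned by the elements $F_i/D^{j_i}$. So it is finite-dimensional, and the claim follows from (Q3).

*Step 4: every orbit in $X_D$ is closed in $X_D$.* Otherwise (Q3) gives a nontrivial one-parameter subgroup $\lambda$ and a limit point $\mu_0\in X_D$ fixed by $\lambda$. The weight spaces of $\lambda$ form a nontrivial $\mathbb Z$-grading of the algebra $(M,\mu_0)$ by $K$-submodules.

Let $U\neq0$ be a component whose degree has maximal absolute value. Then $U^2=0$. So the left annihilator of $U$ is a nonzero proper $K$-stable left ideal, contradicting (c).

Steps 3 and 4 prove the theorem. ∎

## 6. Proof of Theorem A(1)

If $H$ is semisimple, put $K=H$. Otherwise $H$ is cosemisimple, and we put $K=(H^*)^{op}$, acting on $B$ by $\alpha\cdot b=\alpha(b_{-1})b_0$. In both cases $K$ is semisimple, $B$ is a $K$-module algebra, and $B^K$ is central by Lemma 3.1.

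Let $T$ be a finite-dimensional $K$-simple quotient of $B$. Since $K$ is semisimple, $T^K$ is the image of $B^K$, so it is central. Each nonzero element of $T^K$ generates a nonzero $K$-ideal and is therefore invertible in $T$. Thus $T^K$ is a finite-dimensional domain, and $T^K=k$.

By Theorem 5.1, there are finitely many such $T$ up to isomorphism. We claim that each of them admits only finitely many $K$-linear algebra surjections $\varphi:B\to T$.

*The case $K=H$.* The map $\varphi$ is determined by the central idempotent $\varphi(e)$, and $T$ has finitely many central idempotents.

*The case $K=(H^*)^{op}$.* Here $T$ is a left $H$-comodule algebra. The $T\#K$-modules are the left $T$-modules $M$ with a left $H$-coaction satisfying $\delta(xm)=x_{-1}m_{-1}\otimes x_0m_0$. For such an $M$, define

$$
z_M(m)=\varphi(m_{-1}\cdot e)\,m_0 .
$$

This map is natural in $M$. It is $T$-linear, because (2) gives

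$$
z_M(\varphi(b)m)=\varphi\big((b_{-1}m_{-1}\cdot e)\,b_0\big)m_0=\varphi\big(b\,(m_{-1}\cdot e)\big)m_0=\varphi(b)z_M(m).
$$

It is colinear, because

$$
\delta(z_M(m))=m_{-4}S(m_{-2})m_{-1}\otimes\varphi(m_{-3}\cdot e)m_0=m_{-1}\otimes z_M(m_0).
$$

It is idempotent, because $T$-linearity gives

$$
z_M^2(m)=\varphi\big((m_{-2}\cdot e)(m_{-1}\cdot e)\big)m_0=z_M(m).
$$

So $z$ is an idempotent endomorphism of the identity functor. It is therefore given by a central idempotent of the finite-dimensional algebra $T\#K$, and there are finitely many of these.

Moreover, $z$ determines $\varphi$. To see this, take $M=T\otimes H$, with $T$ acting on the first factor and with the diagonal coaction. Then

$$
(\mathrm{id}\otimes\varepsilon)\,z_M(1\otimes h)=\varphi(h\cdot e).
$$

This proves the claim.

By Lemma 4.4, $B$ has finitely many finite-dimensional simple modules. By Corollary 4.3, $\dim B<\infty$. By Proposition 3.3, $\dim H_{par}<\infty$. ∎

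## 7. Proofs of Theorem A(2) and Theorem C

Let $H$ be semisimple and cosemisimple, with normalized integral $t$. By Section 6, $\dim B<\infty$. Let $J$ be the largest nilpotent $H$-ideal of $B$, and put $Q=B/J$.

The algebra $Q$ is $H$-semiprime, so $Q\#H$ is semisimple by (Q1). Applying (Q1) to $H^*$ shows that $(Q\#H)\#H^*$ is semisimple. By the duality theorem [Mo, §9.4], this algebra is $M_n(Q)$. Hence $Q$ is semisimple.

We show that $J=0$. The first two steps are the usual equivariant Wedderburn splitting argument; compare [SV]. The third uses the fact that $B$ is generated by a central idempotent.

*Step 1: an invariant separability element.* Let $\sigma:Q\to Q\otimes Q$ be a bimodule section of the multiplication. Put $\sigma'(x)=t_1\cdot\sigma(St_2\cdot x)$. This is an $H$-linear section of the multiplication. It satisfies

$$
\sigma'(xy)=\big(t_1\cdot\sigma(St_4\cdot x)\big)\big(t_2S(t_3)\cdot y\big)=\sigma'(x)y.
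$$

By (Q4), we have $t_1\otimes t_2\otimes t_3\otimes t_4=t_2\otimes t_3\otimes t_4\otimes t_1$ and $S=S^{-1}$. Therefore also

$$
\begin{aligned}
\sigma'(xy)&=\big(t_1S(t_4)\cdot x\big)\big(t_2\cdot\sigma(St_3\cdot y)\big)\\
&=\big(t_2S(t_1)\cdot x\big)\big(t_3\cdot\sigma(St_4\cdot y)\big)=x\sigma'(y).
\end{aligned}
$$

So $\sigma'(1)=\sum p_i\otimes q_i$ is $H$-invariant and satisfies

$$
\sum p_iq_i=1,\qquad \sum yp_i\otimes q_i=\sum p_i\otimes q_iy\quad(y\in Q).
$$

*Step 2: an equivariant splitting.* Choose an $H$-linear section $s:Q\to B/J^2$. Define $\kappa(x,y)=s(x)s(y)-s(xy)$. This map is $H$-linear and takes values in the $Q$-bimodule $J/J^2$. Associativity gives

$$
x\kappa(y,z)-\kappa(xy,z)+\kappa(x,yz)-\kappa(x,y)z=0 .
$$

The map $\beta(y)=\sum p_i\kappa(q_i,y)$ is $H$-linear. In the last identity, put $x=q_i$, multiply on the left by $p_i$, and sum over $i$. The result is

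$$
\kappa(y,z)=y\beta(z)-\beta(yz)+\beta(y)z .
$$

Hence $s'=s-\beta$ is an $H$-linear multiplicative section.

*Step 3: the splitting is surjective.* Commuting idempotents $a,b$ satisfy $(a-b)^3=a-b$. So they are equal if their difference is nilpotent. In particular, $s'(1)=1$.

The image of $e$ in $B/J^2$ is central, so for the same reason it equals $s'(e+J)$. Thus $s'(Q)$ is an $H$-stable subalgebra containing the image of $e$, and so $s'(Q)=B/J^2$. It follows that $J=J^2$. Since $J$ is nilpotent, $J=0$.

*Conclusion of Theorem A(2).* We have shown that $B$ and $B\#H$ are finite-dimensional and semisimple. So are their corners $A_{par}$ and $H_{par}$. Since this holds over the algebraic closure, the two algebras are separable over the original field.

The assertion in characteristic zero follows from (Q4) and the surjection $H_{par}\to H$, $[h]\mapsto h$. ∎

*Conclusion of Theorem C.* By (Q1), $B$ is the product of its $H$-simple quotients. The factors in which $e$ is nonzero are indexed by $\mathcal P(H)$. Proposition 3.3 now gives both product decompositions.

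The base algebra $A_{par}$ is a finite product of matrix algebras, so it is separable Frobenius. A Hopf algebroid over a separable Frobenius base comes from a weak Hopf algebra structure on its total algebra [Sch].

Finally, assume that the characteristic is zero. Let $(R,f)\in\mathcal P(H)$ and let $Y$ be a finite-dimensional $R\#H$-module. Since $R^H=k$, we have $t\cdot f=\alpha1$ for a scalar $\alpha$. Using $S^2=\mathrm{id}$,

$$
\alpha\dim Y=\operatorname{Tr}_Y\big(t_1fS(t_2)\big)=\operatorname{Tr}_Y\big(S(t_2)t_1f\big)=\dim fY .
$$

Taking $Y=R$ gives $\alpha=\dim fR/\dim R$. Summing over the simple modules $Y$ gives

$$
\dim f(R\#H)f=\sum_Y(\dim fY)^2=\alpha^2\,n\dim R=n\,\frac{(\dim fR)^2}{\dim R}.
$$

This proves the dimension formula. ∎

**Example.** For $H=kG$, the elements of $\mathcal P(H)$ are the translation orbits of nonempty subsets $U\subseteq G$. The formula becomes $\frac1n\sum_U|U|^2=2^{n-2}(n+1)$, which is the dimension found in [DEP].

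## 8. Counterexamples

For a finite group $\Gamma$, the Hopf algebra $k^\Gamma$ is commutative and semisimple in every characteristic. Its module algebras are the $\Gamma$-graded algebras. The space $k^\Gamma\cdot f$ is spanned by the homogeneous components of $f$.

### Proof of Theorem A(3)

Let $k=\overline{\mathbb F}_p$, and choose a prime $q\equiv1\pmod p$. The group $L=SL_p(\mathbb F_q)$ has centre $Z$ of order $p$. It is generated by the conjugates of the subgroup $C=\{1+aE_{12}:a\in\mathbb F_q\}$, which has order $q$. Put

$$
\Omega=L/CZ,\qquad V=(\mathbb Z/q)^\Omega,\qquad \widetilde\Gamma=V\rtimes L,\qquad \Gamma=\widetilde\Gamma/Z.
$$

The subgroup $Z$ acts trivially on $\Omega$, so it is central in $\widetilde\Gamma$. Let $H=k^\Gamma$, and grade $k\widetilde\Gamma$ by $\Gamma$.

Fix a primitive $q$-th root of unity $\zeta\in k$. For $\omega=gCZ\in\Omega$, let $\eta_\omega\in kV$ be the primitive idempotent of the character $v\mapsto\zeta^{v(\omega)}$. Set

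$$
C_\omega=gCg^{-1},\qquad
\gamma_\omega=\frac1q\sum_{c\in C_\omega}c,\qquad
f=\sum_{\omega\in\Omega}\eta_\omega\gamma_\omega .
$$

Since $C_\omega$ fixes $\omega$, the idempotents $\eta_\omega$ and $\gamma_\omega$ commute. So the summands of $f$ are orthogonal idempotents. Each summand commutes with $V$, and conjugation by $L$ permutes the summands. Thus $f$ is a central idempotent of $k\widetilde\Gamma$.

The support of $f$ lies in the union of the $q$-groups $V\rtimes C_\omega$. A coset of $Z$ contains at most one element of $q$-power order. So each nonzero homogeneous component of $f$ is a multiple of a single group element. Hence $H\cdot f$ generates the algebra $R=kN$, where $N=\langle\operatorname{supp}f\rangle$.

Write $k\widetilde\Gamma=\bigoplus_{c\in L}(kV)c$. For $c\in\bigcup_\omega C_\omega$, the coefficient of $c$ in $f$ is $\sum_{\omega:\,c\in C_\omega}\eta_\omega$, which is nonzero. Therefore $N$ maps onto $L$, and its index in $\widetilde\Gamma$ is a power of $q$. So $N$ contains a Sylow $p$-subgroup of $\widetilde\Gamma$, and hence contains $Z$.

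Let $z$ generate $Z$. It is central in $R$ and has trivial degree, so it is central in $R\#H$. The element $f(z-1)$ is nonzero, because $f$ and $fz$ have disjoint supports. Its $p$-th power is zero.

Thus $f(R\#H)f$ has a nonzero central nilpotent element, and is not semisimple. By Lemma 3.2 and Proposition 3.3, it is a quotient of $H_{par}$. So $H_{par}$ is not semisimple. ∎

### The classification conjecture

We recall the construction of [BHSV] for a Hopf algebra $\mathcal H$. Take a nonzero idempotent $a\in\mathcal H$ that is central in the right coideal subalgebra $A_a$ it generates. Put $\overline{\mathcal H}=\mathcal H/\mathcal HA_a^+$. Conjecture B of [BHSV] asserts that every finite-dimensional simple partial $\mathcal H$-comodule has the form $W\,\square^{\overline{\mathcal H}}\,\mathcal Ha$, for some such $a$ and some simple $\overline{\mathcal H}$-comodule $W$.

**Proposition 8.1.** *The Hopf algebra $\mathcal H=\mathbb CA_4$ has a simple partial comodule of dimension $8$. No partial comodule of the conjectured form has dimension $8$.*

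*Proof.* Partial $\mathcal H$-comodules are the same as partial modules over $H=\mathbb C^{A_4}$ [BHSV, §1.2].

Let $\widetilde A_4\subset SU(2)$ be the binary tetrahedral group, with central involution $z$. Put

$$
R=\mathbb C\widetilde A_4/(z+1)\cong M_2(\mathbb C)^3 .
$$

This algebra is graded by $A_4$, and each homogeneous component is spanned by an invertible element. So $R$ is $H$-simple and is a simple $R\#H$-module.

Let $f_0$ be the primitive central idempotent of the natural two-dimensional representation. The character of this representation takes the values $\pm1$ on the lifts of $3$-cycles. So $f_0$ has a nonzero homogeneous component at every $3$-cycle, and so does $f=1-f_0$. The $3$-cycles generate $A_4$, so $(R,f)\in\mathcal P(H)$. By Theorem B, $fR$ is a simple partial module. It has dimension $8$.

In the construction of [BHSV], we have $A_a=\mathbb CG$ for a subgroup $G\le A_4$, and $\overline{\mathcal H}=\mathbb C[A_4/G]$. A simple comodule $W$ corresponds to a coset $gG$, and the cotensor product is $g\,\mathbb CG\,a$. Its dimension is that of the two-sided ideal $\mathbb CG\,a$ of $\mathbb CG$.

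If $G$ is a proper subgroup, this dimension is at most $4$. If $G=A_4$, then $\mathbb CG\cong\mathbb C^3\times M_3(\mathbb C)$, so the dimension lies in $\{1,2,3,9,10,11,12\}$. It is never $8$. ∎

**A remaining question.** I do not know whether, in characteristic zero, $\dim H_{par}<\infty$ forces $H$ to be semisimple. By Theorem B, this asks whether $\mathcal P(H)$ is infinite for every finite-dimensional nonsemisimple $H$.

## References

- **[AB]** M. M. S. Alves, E. Batista, *Enveloping actions for partial Hopf actions*, Comm. Algebra 38 (2010), 2872–2902.
- **[ABV1]** M. M. S. Alves, E. Batista, J. Vercruysse, *Partial representations of Hopf algebras*, arXiv:1309.1659.
- **[ABV2]** M. M. S. Alves, E. Batista, J. Vercruysse, *Dilations of partial representations of Hopf algebras*, arXiv:1802.03037.
- **[AGP]** T. A. Azzouz, M. Ghosh, S. Palcoux, *Local Ocneanu rigidity for separable algebra objects*, arXiv:2609.10440.
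- **[BHSV]** E. Batista, W. Hautekiet, P. Saracco, J. Vercruysse, *Towards a classification of simple partial comodules of Hopf algebras*, arXiv:2310.12728.
- **[BHV]** E. Batista, W. Hautekiet, J. Vercruysse, *A comonadicity theorem for partial comodules*, arXiv:2205.08596.
- **[Br]** A. Braun, *The nilpotency of the radical in a finitely generated PI ring*, J. Algebra 89 (1984).
- **[CDHM]** M. Castelo, L. Duarte Silva, W. Hautekiet, G. Martini, *One-dimensional partial actions of 8-dimensional Hopf algebras and right coideal subalgebras*, arXiv:2609.13502.
- **[DEP]** M. Dokuchaev, R. Exel, P. Piccione, *Partial representations and partial group algebras*, J. Algebra 226 (2000).
- **[EG]** P. Etingof, S. Gelaki, *On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic*, Int. Math. Res. Not. (1998).
- **[ENO]** P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).
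- **[FHN]** T. L. Ferrazza, W. Hautekiet, A. Alves Neto, *Partial representations of connected and smash product Hopf algebras*, arXiv:2404.17303.
- **[Ke]** G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).
- **[Ki]** A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).
- **[LR]** R. Larson, D. Radford, *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra 117 (1988); *Semisimple cosemisimple Hopf algebras*, Amer. J. Math. 110 (1988).
- **[MFK]** D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.
- **[Mo]** S. Montgomery, *Hopf Algebras and Their Actions on Rings*, AMS, 1993.
- **[MR]** J. McConnell, J. Robson, *Noncommutative Noetherian Rings*, AMS, 2001.
- **[NAB]** A. R. Alves Neto, M. M. Alves, E. Batista, *On partial representations of pointed Hopf algebras*, arXiv:2502.03642.
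- **[Ra]** D. Radford, *Hopf Algebras*, World Scientific, 2012.
- **[Sch]** P. Schauenburg, *Weak Hopf algebras and quantum groupoids*, Banach Center Publ. 61 (2003).
- **[Sk]** S. Skryabin, *Structure of H-semiprime Artinian algebras*, Algebr. Represent. Theory 14 (2011).
- **[SV]** D. Ştefan, F. Van Oystaeyen, *The Wedderburn–Malcev theorem for comodule algebras*, Comm. Algebra 27 (1999).
- **[SVO]** S. Skryabin, F. Van Oystaeyen, *The Goldie theorem for H-module algebras*, J. Algebra 305 (2006).
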